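\documentclass[10pt,journal,letterpaper,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,cite}

\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{A Short Proof of the Capacity Theorem for the\\
State-Dependent Semideterministic Broadcast Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Lapidoth--Wang capacity theorem for the
semideterministic broadcast channel whose states are known noncausally
to the transmitter. The proof includes the assertion that the
deterministic receiver gains nothing from learning the states. Once the
region is written in terms of conditional entropies, the direct part
reduces to one conditional expectation and one union bound, and the
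converse to one telescoping sum. Apart from the basic properties of
entropy, only the weak law of large numbers and Fano's inequality are
used.
\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{e} simplify both halves of the proof of a capacity
theorem of Lapidoth and Wang \cite{LW}. The theorem concerns a
memoryless broadcast channel with input $X$, state $S$, and outputs $Y$
and $Z$, all over finite alphabets. The states are independent, each
with law $P_S$, and
\begin{equation}\label{eq:channel}
  \Pr[Y=y,\,Z=z\mid X=x,\,S=s]=\ind{y=f(x,s)}\,W(z|x,s),
\end{equation}
where $\ind{\cdot}$ is the indicator function. The observer of $Y$ is
called the deterministic receiver, and the observer of $Z$ the
nondeterministic receiver.

A code of block-length $n$ carries a message $M_y\in\{1,\ldots,K_y\}$
to the first of these and a message $M_z\in\{1,\ldots,K_z\}$ to the
second. The messages are uniform, and $M_y$, $M_z$, and $S^n$ are
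independent. The encoder sees all three before it chooses $X^n$. The
rates of the code are $n^{-1}\log_2K_y$ and $n^{-1}\log_2K_z$. A
rate-pair is \emph{achievable} if it is the limit of the rates of codes
whose average error probability vanishes as $n\to\infty$. The
\emph{capacity region} is the closure of the set of achievable pairs.

\begin{theorem}[Lapidoth and Wang \cite{LW}]\label{thm:main}
The channel \eqref{eq:channel}, with noncausal state-information at the
transmitter, has as its capacity region the closed convex hull of the
nonnegative pairs $(R_y,R_z)$ for which
\begin{subequations}\label{eq:main}
\begin{align}
  R_y &\le H(Y|S)\\
  R_z &\le I(U;Z)-I(U;S)\\
  R_y+R_z &\le H(Y|S)+I(U;Z)-I(U;S,Y)
\end{align}
\end{subequations}
for some finite-valued $U$ and some joint law
\begin{equation}\label{eq:law}
  P_S(s)\,P_{XU|S}(x,u|s)\,\ind{y=f(x,s)}\,W(z|x,s).
\end{equation}
The capacity region is the same if the deterministic receiver observes
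$S^n$ in addition to $Y^n$.\footnote{In \cite{LW} the inequalities
\eqref{eq:main} are written as strict. The Appendix reconciles the two
conventions.}
\end{theorem}

\begin{IEEEproof}
Section~\ref{sec:direct} achieves the region with neither receiver
knowing the states. Section~\ref{sec:converse} proves the converse with
the deterministic receiver knowing them.
\end{IEEEproof}

Both sections work with the following form of \eqref{eq:main}, which is
obtained by expanding the mutual informations and canceling $H(U)$:
\begin{subequations}\label{eq:ent}
\begin{align}
  R_y &\le H(Y|S)\label{eq:ent1}\\
  R_z &\le H(U|S)-H(U|Z)\label{eq:ent2}\\
  R_y+R_z &\le H(U,Y|S)-H(U|Z).\label{eq:ent3}
\end{align}
\end{subequations}
In the direct part these three inequalities control three terms of a
single expectation. In the converse they are what Fano's inequality
gives for the whole block, with $M_z$ in the place of $U$.

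Without states, the capacity region was found by Marton \cite{Marton}
and by Gel'fand and Pinsker \cite{GPbc}. The single-receiver problem
with states was solved in \cite{GP}. Achievability in
Theorem~\ref{thm:main} also follows from the inner bound of Steinberg
and Shamai \cite{SS}, and special cases of the theorem appear in
\cite{KM}. The theorem has since been applied to wiretap channels
\cite{GoldfeldPermuter}, but we know of no earlier proof of its converse
other than that of \cite{LW}.

The direct part in \cite{LW} first makes $X$ a function of $(Y,U,S)$. It
then invokes the Multivariate Covering, Markov, and Joint Typicality
Lemmas, and finally eliminates two binning rates. We need none of these
steps. Our encoder samples from the target law conditioned on random
labels. This idea comes from Yassaee, Aref, and Gohari \cite{OSRB} and
from Muramatsu and Miyake \cite{Muramatsu,MM}. The analysis in
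\cite{OSRB} uses a total-variation approximation theorem, the
Slepian--Wolf theorem, and a shared index that is removed afterwards. We
bypass all three by bounding the probability of success directly. To do
so we borrow from \cite{YAG} the device of conditioning on the
transmitted sequences and using the convexity of $t\mapsto1/t$.

The converse in \cite{LW} treats $R_z$ and $R_y+R_z$ by separate chains
of mutual informations, with three applications of Csisz\'ar's sum
identity. Its longest computation deals with a remainder that arises
because the pairs $(S_i,Y_i)$ depend on one another and on the messages.
In the form \eqref{eq:ent} this remainder never appears, and both bounds
are instances of Lemma~\ref{lem:tel} below. That lemma is a variant of
the classical single-letterization of an entropy difference \cite{CK}.
Telescoping was advocated for the Gel'fand--Pinsker converse by Kramer
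\cite{Kramer}, and was used for a cooperative semideterministic
broadcast channel in \cite{GPK}. The auxiliary variables $V_1$ and $V_2$
below, and the idea of letting the code decide between them, are due to
\cite{LW}. We replace the accompanying case analysis by a maximization.

Sections~\ref{sec:direct} and~\ref{sec:converse} contain the whole proof
of Theorem~\ref{thm:main}. Section~\ref{sec:general} shows that the same
converse also yields the general outer bound of \cite{LW}.

\section{Direct Part}\label{sec:direct}

Fix a law \eqref{eq:law}, a nonnegative pair $(R_y,R_z)$ satisfying
\eqref{eq:ent}, and $\delta>0$. Boldface letters denote $n$-tuples. We
write $P$ for the $n$-fold product of \eqref{eq:law} and for its
marginals and conditionals. Put
\begin{equation}\label{eq:sizes}
  K_y=\bigl\lceil2^{n(R_y-2\delta)}\bigr\rceil,\qquad
  K_z=\bigl\lceil2^{n(R_z-4\delta)}\bigr\rceil,\qquad
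  J=\bigl\lceil2^{n(R_z+H(U|Z)-2\delta)}\bigr\rceil,
\end{equation}
so that $K_z\le J$.

\textbf{Codebook:} Give every $\vect y$ a label
$a(\vect y)\in\{1,\ldots,K_y\}$ and every $\vect u$ a label
$b(\vect u)\in\{1,\ldots,J\}$. All labels are uniform and independent.

\textbf{Encoder:} Given $(m_y,m_z,\vect s)$, draw
$(\vect x,\vect y,\vect u)$ from $P(\vect x,\vect y,\vect u|\vect s)$
conditioned on
\begin{equation}\label{eq:match}
  a(\vect y)=m_y\quad\text{and}\quad b(\vect u)=m_z,
\end{equation}
and send $\vect x$. If no triple of positive probability satisfies
\eqref{eq:match}, send a fixed sequence. We count this as a failure.

\textbf{Deterministic decoder:} Output the label of the received
sequence. Whenever the draw is possible, the received sequence is the
drawn $\vect y$, so the output is correct.

\textbf{Nondeterministic decoder:} Form the list
\begin{equation}
  \set L(\vect z)=\bigl\{\vect u\colon
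  P(\vect u|\vect z)\ge2^{-n(H(U|Z)+\delta)}\bigr\},
\end{equation}
taken to be empty if $P(\vect z)=0$. It has at most
$2^{n(H(U|Z)+\delta)}$ members. Output any element of
$\{1,\ldots,K_z\}$ that is the label of a member, or $1$ if there is
none.

To analyze the scheme, let $\set T$ be the set of
$\omega=(\vect x,\vect y,\vect z,\vect s,\vect u)$ such that
$P(\omega)>0$, $\vect u\in\set L(\vect z)$, and
\begin{equation}\label{eq:typ}
  P(\vect y|\vect s)\le2^{-n(H(Y|S)-\delta)},\quad
  P(\vect u|\vect s)\le2^{-n(H(U|S)-\delta)},\quad
  P(\vect y,\vect u|\vect s)\le2^{-n(H(U,Y|S)-\delta)}.
\end{equation}
By the weak law of large numbers, $P(\set T)\to1$.

Fix the messages $(m_y,m_z)$ and a tuple $\omega\in\set T$, so that only
the labels are random. Let $D$ be the event \eqref{eq:match}, whose
probability is $1/(K_yJ)$. Let $C$ be the event that no member of
$\set L(\vect z)\setminus\{\vect u\}$ has its label in
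$\{1,\ldots,K_z\}\setminus\{m_z\}$. Define
\begin{equation}
  N=K_yJ\sum_{\vect y',\vect u'}P(\vect y',\vect u'|\vect s)\,
  \ind{a(\vect y')=m_y}\,\ind{b(\vect u')=m_z}.
\end{equation}
For labels in $D$ we have $N>0$, and the state source, the encoder, and
the channel together produce $\omega$ with probability
$K_yJ\,P(\omega)/N$. If the labels are also in $C$, then both decoders
are correct on $\omega$. Hence $\omega$ contributes at least
\begin{equation}\label{eq:contrib}
  P(\omega)\,\E\!\left[\frac{\ind{C}}{N}\,\middle|\,D\right]
  \ge P(\omega)\bigl(2\Pr[C|D]-\E[N|D]\bigr)
\end{equation}
to the probability of success averaged over the labels. The inequality
holds because $(\ind{C}-N)^2/N\ge0$.

The labels of the sequences other than $\vect y$ and $\vect u$ are
independent of $D$. The union bound and \eqref{eq:sizes} therefore give
\begin{equation}\label{eq:union}
  1-\Pr[C|D]\le|\set L(\vect z)|\,\frac{K_z-1}{J}\le2^{-n\delta}.
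\end{equation}
For the same reason, and because $a$ and $b$ are independent,
\begin{align}
  \E[N|D]
  &=\sum_{\vect y',\vect u'}P(\vect y',\vect u'|\vect s)
    \bigl(1+(K_y-1)\ind{\vect y'=\vect y}\bigr)
    \bigl(1+(J-1)\ind{\vect u'=\vect u}\bigr)\\
  &=1+(K_y-1)P(\vect y|\vect s)+(J-1)P(\vect u|\vect s)
    +(K_y-1)(J-1)P(\vect y,\vect u|\vect s)\label{eq:three}\\
  &\le1+3\cdot2^{-n\delta}.\label{eq:mean}
\end{align}
Here \eqref{eq:mean} is obtained by inserting \eqref{eq:sizes} and
\eqref{eq:typ} into the last three terms of \eqref{eq:three} and
applying \eqref{eq:ent1}, \eqref{eq:ent2}, and \eqref{eq:ent3},
respectively.

Summing \eqref{eq:contrib} over $\set T$, we find that every message
pair is decoded correctly with probability at least
\begin{equation}
  P(\set T)\bigl(1-5\cdot2^{-n\delta}\bigr),
\end{equation}
which tends to one. Some fixed choice of labels does at least as well on
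average over the messages. The encoder can then be made deterministic
by sending, for each $(m_y,m_z,\vect s)$, the input with the largest
probability of success. Letting $\delta\to0$ shows that $(R_y,R_z)$ is
in the capacity region, and time-sharing gives the convex hull.

\section{Converse Part}\label{sec:converse}

Consider a code of block-length $n$, rates $(R_y,R_z)$, and error
probability $P_{\mathrm e}$, whose deterministic decoder observes
$(Y^n,S^n)$. By Fano's inequality,
\begin{equation}
  \epsilon\triangleq\frac1n\bigl(H(M_y|Y^n,S^n)+H(M_z|Z^n)\bigr)
  \le\frac2n+P_{\mathrm e}\,(R_y+R_z).
\end{equation}
Since $nR_y=H(M_y|S^n)$, $nR_z=H(M_z|S^n)$, and
$n(R_y+R_z)=H(M_y,M_z|S^n)$, the chain rule gives
\begin{subequations}\label{eq:block}
\begin{align}
  n(R_y-\epsilon)&\le H(Y^n|S^n)\label{eq:block1}\\
  n(R_z-\epsilon)&\le H(M_z|S^n)-H(M_z|Z^n)\label{eq:block2}\\
  n(R_y+R_z-\epsilon)&\le H(M_z,Y^n|S^n)-H(M_z|Z^n).\label{eq:block3}
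\end{align}
\end{subequations}
This is the block version of \eqref{eq:ent}. To pass to single letters,
let $Q$ be uniform on $\{1,\ldots,n\}$ and independent of everything
else, and write $(X,Y,Z,S)=(X_Q,Y_Q,Z_Q,S_Q)$.

\begin{lemma}\label{lem:tel}
Let $A_1,\ldots,A_n$ be finite-valued random variables such that $A_i$
determines $S_i$, and let $V=(Q,M_z,Z^{Q-1},A_{Q+1}^n)$. Then
\begin{equation}\label{eq:tel}
  H(M_z,A^n|S^n)-H(M_z|Z^n)\le n\bigl(H(V,A_Q|S)-H(V|Z)\bigr).
\end{equation}
\end{lemma}

\begin{IEEEproof}
Put $h_i=H(M_z,Z^i,A_{i+1}^n)$ for $0\le i\le n$. Conditioning on $Q$
gives
\begin{equation}
  n\bigl(H(V,A_Q)-H(V,Z)\bigr)=\sum_{i=1}^n(h_{i-1}-h_i)
  =H(M_z,A^n)-H(M_z,Z^n).
\end{equation}
Add $nH(Z)\ge H(Z^n)$ and subtract $nH(S)=H(S^n)$ to obtain
\eqref{eq:tel}.
\end{IEEEproof}

Apply the lemma to \eqref{eq:block2} with $A_i=S_i$, and to
\eqref{eq:block3} with $A_i=(S_i,Y_i)$. The corresponding auxiliary
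variables are
\begin{equation}
  V_1=(Q,M_z,Z^{Q-1},S_{Q+1}^n),\qquad V_2=(V_1,Y_{Q+1}^n).
\end{equation}
In \eqref{eq:block1} use $H(Y^n|S^n)\le nH(Y|S)$. With the notation
$G(V)=H(V|S)-H(V|Z)$, the result is
\begin{subequations}\label{eq:single}
\begin{align}
  R_y-\epsilon&\le H(Y|S)\\
  R_z-\epsilon&\le G(V_1)\\
  R_y+R_z-\epsilon&\le G(V_2)+H(Y|S,V_2).
\end{align}
\end{subequations}

Let $U$ be whichever of $V_1$, $V_2$, and a constant has the largest
value of $G$. Each candidate is a function of $V_2$, so
$H(Y|S,U)\ge H(Y|S,V_2)$. Thus \eqref{eq:single} remains true with $U$
in the place of both $V_1$ and $V_2$. Its right-hand sides are then
those of \eqref{eq:ent}, and they are nonnegative because a constant has
$G=0$. It follows that
\begin{equation}\label{eq:pair}
  \bigl(\max\{R_y-\epsilon,0\},\ \max\{R_z-\epsilon,0\}\bigr)
\end{equation}
satisfies \eqref{eq:ent}.

The law of $(X,Y,Z,S,U)$ has the form \eqref{eq:law}. Indeed, $S$ has
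law $P_S$, and, the channel being memoryless and without feedback, the
conditional law of $(Y,Z)$ given $(X,S,V_2)$ is \eqref{eq:channel}.
Along a sequence of codes that achieves a given rate-pair,
$\epsilon\to0$ and \eqref{eq:pair} converges to that rate-pair. Every
achievable pair thus lies in the region of Theorem~\ref{thm:main}, and
the theorem is proved.

\section{A General Outer Bound}\label{sec:general}

Neither Lemma~\ref{lem:tel} nor the choice of $U$ relies on $Y$ being a
function of $(X,S)$. One more term in \eqref{eq:block} therefore
recovers the outer bound of \cite{LW} for arbitrary channel laws.

\begin{proposition}[Lapidoth and Wang \cite{LW}]
Replace $\ind{y=f(x,s)}W(z|x,s)$ in \eqref{eq:channel} and
\eqref{eq:law} by an arbitrary law $W(y,z|x,s)$, and let the observer of
$Y$ know the states. Then every achievable pair lies in the closure of
the set of nonnegative pairs that satisfy, for some law \eqref{eq:law},
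the inequalities \eqref{eq:main} with $I(X;Y|S)$ in the place of
$H(Y|S)$.
\end{proposition}

\begin{IEEEproof}
Put $\eta=H(Y|X,S)$. Conditioning on $X^n$ shows that
$H(Y^n|M_y,M_z,S^n)\ge n\eta$. Hence
\begin{equation}
  n(R_y+\eta)\le H(M_y,Y^n|S^n),\qquad
  n(R_y+\eta+R_z)\le H(M_y,M_z,Y^n|S^n).
\end{equation}
By the chain rule, \eqref{eq:block} holds with $R_y+\eta$ in the place
of $R_y$, and therefore so does \eqref{eq:single}. Choose $U$ as before
and move $\eta$ to the right. The right-hand sides become $I(X;Y|S)$,
$G(U)$, and $G(U)+I(X;Y|S,U)$. These are nonnegative and equal the three
required bounds, so the argument ends as in
Section~\ref{sec:converse}.
\end{IEEEproof}

\appendix[Strict Inequalities]

Suppose that some law $P_1$ of the form \eqref{eq:law} makes all three
right-hand sides of \eqref{eq:main} positive. We show that strict and
weak inequalities then give the same closed region. (If there is no such
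law, as when $f$ is constant, the strict system has no nonnegative
solution, and the inequalities must be read as weak.)

Let $(R_y,R_z)$ satisfy \eqref{eq:ent} under a law $P_0$. Let $B$ be
independent of $S$, equal to $1$ with probability $\theta\in(0,1)$ and
to $0$ otherwise. Draw $(X,U)$ given $S$ according to $P_B$, and take
$(U,B)$ as the auxiliary variable. Then
\begin{align*}
  H(Y|S)&\ge H(Y|S,B), & H(U,B|S)&=H(B)+H(U|S,B),\\
  H(U,B|Z)&\le H(B)+H(U|Z,B), & H(U,B,Y|S)&=H(B)+H(U,Y|S,B).
\end{align*}
Each right-hand side of \eqref{eq:ent} is therefore at least the
corresponding weighted average of its values under $P_0$ and $P_1$.
Consequently $(1-\theta)(R_y,R_z)$ satisfies the strict inequalities,
and we let $\theta\to0$.

\end{document}
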